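\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\E{{\mathbf E}}
\def\eps{\epsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cH}{{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Wasserstein convergence rate]{A short proof of the Wasserstein convergence rate in the invariance principle for deterministic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Liu and Wang on the Wasserstein convergence rate in the invariance principle for nonuniformly expanding and nonuniformly hyperbolic maps. A typical orbit is read backwards, one excursion at a time. This moves the argument to the induced map, where one lemma with a bounded coboundary replaces the primary and secondary martingale-coboundary decompositions on the Young tower. For a return time in $L^p$, $p\ge4$, the proof gives the rate $n^{-1/4}(\log n)^{1/2}$ in $\cW_q$ for every $q<p$, which contains the original statement.
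\end{abstract}

\maketitle

\section{Introduction}

Birkhoff sums of a regular observable over a chaotic dynamical system obey many of the limit laws of independent random variables. One of these is the weak invariance principle (WIP), according to which the rescaled sums form a process $W_n$ that converges in law to a Brownian motion $W$. It holds, even in almost sure form, for uniformly hyperbolic systems by Denker and Philipp \cite{DP}, and for systems modelled by a Young tower \cite{Y98,Y99} with return time in $L^p$, $p>2$, by Melbourne and Nicol \cite{MN}.

The speed of this convergence was estimated in the L\'evy-Prokhorov distance by Antoniou and Melbourne \cite{AM}. For the Wasserstein distance, Liu and Wang \cite[Theorems 3.4 and 3.9]{LW} proved that if $p\ge4$, then
\begin{equation}\label{LWrate}
\cW_{\frac p2}(W_n,W)\le Cn^{-\frac14+\frac1{4(p-1)}}\quad\text{for all } n\ge1.
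\end{equation}
Dedecker, Merlev\`ede and Rio \cite{DMR} then obtained the rate $n^{-1/4}(\log n)^{1/4}$ in $\cW_2$. Vector-valued observables were studied by Paviato \cite{P} and Fleming-V\'azquez \cite{F}. For towers with exponential tails, Li and Wu \cite{LiWu} recently reached every exponent below $1/2$ in $\cW_2$ by a recursive Gaussian coupling.

The simplest proof of \eqref{LWrate} known to us, and the work closest to this paper, is that of Melbourne and Wang \cite[Theorem 2.4 and Remark 2.5]{MW}. Following a suggestion of Fleming-V\'azquez, they refine the argument of \cite{LW} and get the rate $n^{-1/4}(\log n)^{1/2}$ in $\cW_{p/2}$. Their proof, like that of \cite{LW}, embeds in Brownian motion a martingale that makes one step per unit of time. For this they rely on the theory of Korepanov, Kosloff and Melbourne \cite{KKM}, or on its version for flows \cite{P}. That theory supplies a decomposition on the tower with an unbounded coboundary, a delicate maximal inequality for this coboundary \cite[Proposition 2.7]{KKM}, and a secondary decomposition for the conditional variances \cite[Section 3]{KKM}. Both proofs then pass through an intermediate martingale process, treat separately the event on which the embedding takes too long, and invoke a moment bound for the Brownian modulus of continuity.

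Here the martingale makes one step per \emph{excursion}. Inducing usually has two costs: the invariant measure changes, and the number of returns up to a given time has to be estimated. We avoid the first by reading a stationary orbit backwards. Its excursions then form a Markov chain, and the change of measure affects only the initial state, in which our estimates for the chain are uniform. We avoid the second by comparing the Brownian time used by an excursion directly with the length of that excursion. All coboundaries are now bounded and no conditional variances appear. One short statement, Lemma \ref{gordin}, both produces the martingale and compares the two clocks. A union bound for Brownian increments, valid on the whole half-line, then finishes the proof with no exceptional event and no chaining.

We quote three textbook results, on which the earlier proofs also rest: the spectral gap of a Gibbs-Markov map, Burkholder's inequality and the Skorokhod embedding. Nothing about limit laws, moments or decompositions on the tower is assumed. The outcome is the rate of \cite{MW}, in $\cW_q$ for all $q<p$ instead of $q\le p/2$.

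The individual devices are not new. Martingale approximation is due to Gordin \cite{G}, and its form for the induced map is the first step in \cite[Section 2.2]{KKM}. The possibility of using squares in place of conditional variances is mentioned in \cite[Remark 3.3]{KKM}. Approximation by embedding goes back to Skorokhod and Strassen \cite{St}, and time reversal is used in \cite{AM,LW,MW}. The Markov chain of a transfer operator is classical \cite{HeH}, as is the cutting of a path into excursions; see \cite{CC} for strong approximation of Markov chains and \cite{MT} for dynamical systems. Our contribution is to combine these devices so that martingale theory on the tower is not needed.

Section 2 fixes the probabilistic terminology. Section 3 describes the two classes of maps and states the theorems, which are proved in Section 4. The appendix contains the two facts about Brownian motion that we use. The applications of \eqref{LWrate} to flows and to homogenization in \cite[Sections 5 and 6]{LW} are not discussed.

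In what follows, $C$ is a constant that does not depend on $n$ and whose value may vary, $[t]$ is the integer part of $t$, and $C[0,1]$ carries the supremum norm. For a real function $g$ on a metric space and $\eta\in(0,1]$ we put
\[
\|g\|_\eta:=|g|_\infty+\sup_{x\ne y}\frac{|g(x)-g(y)|}{d(x,y)^\eta},\qquad |g|_\infty:=\sup_x|g(x)|.
\]
The functions of finite norm form the Banach space $C^\eta$, and $\|gh\|_\eta\le\|g\|_\eta\|h\|_\eta$.

\section{Preliminaries}

\begin{de}
For $q\ge1$, the \emph{Wasserstein distance of order $q$} between the laws of two random elements $X,X'$ of $C[0,1]$ is
\[
\cW_q(X,X'):=\inf\Big\|\sup_{t\in[0,1]}|\widetilde X(t)-\widetilde X'(t)|\Big\|_{L^q},
\]
where $\widetilde X,\widetilde X'$ range over copies of $X,X'$ on a common probability space.
\end{de}

The next bound follows from the inequalities of Doob and Burkholder \cite[Theorems 2.2 and 2.10]{HH} and the triangle inequality in $L^{a/2}$.

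\begin{prop}\label{burk}
For $a\ge2$ there is a constant $C_a$ such that every martingale difference sequence $d_1,\dots,d_n$ satisfies
\[
\Big\|\max_{k\le n}|d_1+\dots+d_k|\Big\|_{L^a}\le C_a\,n^{1/2}\max_{k\le n}\|d_k\|_{L^a}.
\]
\end{prop}

\section{Nonuniformly expanding/hyperbolic maps}

\subsection{Nonuniformly expanding map}\label{nue}

The setting is that of \cite[Section 3.1]{LW}. We are given a bounded metric space $(M,d)$, a Borel probability measure $\rho$ and a nonsingular ergodic map $T:M\to M$. A set $Y\subset M$ is partitioned into finitely or countably many sets $Y_j$ of positive measure. The \emph{return time} $R:Y\to\mathbb Z^+$ takes a constant value $R_j$ on $Y_j$, and the \emph{induced map} $F=T^R$ sends $Y$ to $Y$. One calls $T$ \emph{nonuniformly expanding of order $p$} if $R\in L^p(Y)$ and there are $\lambda>1$, $C>0$, $\eta\in(0,1]$ such that, for all $j$ and all $x,y\in Y_j$:
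\begin{enumerate}
\item $F:Y_j\to Y$ is a measure-theoretic bijection;
\item $d(Fx,Fy)\ge\lambda d(x,y)$;
\item $d(T^lx,T^ly)\le Cd(Fx,Fy)$ for $0\le l<R_j$;
\item the inverse Jacobian $\nu$ of $F$ with respect to $\rho$ satisfies
$|\log\nu(x)-\log\nu(y)|\le Cd(Fx,Fy)^\eta$.
\end{enumerate}
After a null set is discarded, the inverse branches $h_j:Y\to Y_j$ of $F$ are defined everywhere, and they are contractions. Conditions (1), (2) and (4) make $F$ a full-branch Gibbs-Markov map. We need only the basic facts about such maps; see \cite{AD}, or \cite[Proposition 2.2]{KKM} and \cite[Corollary 2.4 and Proposition 2.5]{KKM2}.

\begin{prop}\label{gap}
Assume {\rm(1), (2)} and {\rm(4)}. Then $F$ has a unique invariant probability measure $\mu_Y\ll\rho$, and its density is bounded. The transfer operator of $F$ with respect to $\mu_Y$ preserves $\mu_Y$-integrals and has the form
\[
Pg=\sum_j w_j\cdot (g\circ h_j),\qquad w_j\ge0,\quad \sum_jw_j=1,\quad \|w_j\|_\eta\le C\mu_Y(Y_j).
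\]
There is $\kappa\in(0,1)$ such that $\|P^kg\|_\eta\le C\kappa^k\|g\|_\eta$ for all $k\ge0$ and all $g\in C^\eta(Y)$ with $\int_Y g\,\rmd\mu_Y=0$.
\end{prop}

The \emph{Young tower} is $\Delta:=\{(y,l)\in Y\times\mathbb Z:0\le l<R(y)\}$, and the points with first coordinate $y$ form the \emph{column} over $y$. The tower map $f$ sends $(y,l)$ to $(y,l+1)$ if $l<R(y)-1$ and to $(Fy,0)$ otherwise. It preserves
\[
\mu_\Delta:=(\mu_Y\times\text{counting})/\bar R,\qquad \bar R:=\int_YR\,\rmd\mu_Y.
\]
The projection $\pi_\Delta(y,l):=T^ly$ satisfies $\pi_\Delta\circ f=T\circ\pi_\Delta$, so $\mu:=(\pi_\Delta)_*\mu_\Delta$ is $T$-invariant.

Let $v:M\to\R$ be H\"older. Decreasing $\eta$ if necessary, we may assume that $v\in C^\eta(M)$. Put $v_k:=\sum_{i=0}^{k-1}v\circ T^i$, and define the random element $W_n$ of $C[0,1]$ on $(M,\mu)$ by
\begin{equation}\label{Wn}
W_n(k/n):=n^{-1/2}v_k,\qquad 0\le k\le n,
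\end{equation}
with linear interpolation in between.

\begin{thm}\label{main}
Let $T$ be nonuniformly expanding of order $p\ge4$, and let $v$ be H\"older with $\int_Mv\,\rmd\mu=0$. Then $\sigma^2=\lim_{n\to\infty}n^{-1}\int_Mv_n^2\,\rmd\mu$ exists. If $W$ is a Brownian motion with variance $\sigma^2$ and $1\le q<p$, there is $C>0$ such that
\begin{equation}\label{rate}
\cW_q(W_n,W)\le Cn^{-1/4}(\log n)^{1/2}\quad\text{for all } n\ge2.
\end{equation}
\end{thm}

The proof is given in Section 4.

\begin{rem}
The choice $q=p/2$ gives \eqref{LWrate}; for $n=1$ one only needs $\cW_{p/2}(W_1,W)<\infty$, which is clear. The case $\sigma=0$ is included, and $T$ need not be mixing.
\end{rem}

\begin{exam}[Intermittent maps]
On $[0,1]$ let $Tx=x(1+2^\alpha x^\alpha)$ for $x<\frac12$ and $Tx=2x-1$ for $x\ge\frac12$, where $0<\alpha<\frac14$. This map is nonuniformly expanding of every order $p<1/\alpha$ \cite{Y99}. Hence \eqref{rate} holds for all $q<1/\alpha$. The range of $q$ covered by \cite{LW,MW} is $q<1/(2\alpha)$.
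\end{exam}

\subsection{Nonuniformly hyperbolic diffeomorphism}\label{nuh}

Now let $T$ be a diffeomorphism, possibly with singularities, of a Riemannian manifold $(M,d)$. As in \cite[Section 3.2]{LW}, we take $T$ to be nonuniformly hyperbolic in the sense of Young \cite{Y98}, and we list the properties that will be used.

There is a set $Y\subset M$ with a product structure: it is partitioned into stable leaves $W^s(y)$ and also into unstable leaves $W^u(y)$, and each stable leaf meets each unstable leaf in one point. Here a leaf is the intersection of a stable or unstable disk with $Y$. There is an at most countable partition $\{Y_j\}$ of $Y$ into unions of stable leaves, with a return time $R$ equal to $R_j$ on $Y_j$ and an induced map $F=T^R:Y\to Y$. The \emph{separation time} $s(x,y)$ is the least $i\ge0$ for which $F^ix$ and $F^iy$ lie in different partition elements. For some $C>0$ and $\gamma\in(0,1)$:
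\begin{enumerate}
\item[(H1)] $F(W^s(y))\subset W^s(Fy)$ and $F(W^u(y)\cap Y_j)\subset W^u(Fy)$ for $y\in Y_j$;
\item[(H2)] $d(T^ix,T^iy)\le C\gamma^i$ for $x\in W^s(y)$ and $i\ge0$;
\item[(H3)] $d(T^lx,T^ly)\le C\gamma^{s(x,y)}$ for $x,y\in Y_j$ on one unstable leaf and $0\le l<R_j$;
\item[(H4)] the map $\bar F$ induced by $F$ on the space $\bar Y$ of stable leaves satisfies (1), (2) and (4), with $\eta=1$, for the metric $\gamma^{s(x,y)}$.
\end{enumerate}
Condition (H1) is Young's Markov property, whose unstable half is left implicit in \cite{LW}.

Let $(\Delta,f)$ and $(\bar\Delta,\bar f)$ be the towers over $F$ and $\bar F$. The first carries an invariant probability measure $\mu_\Delta$ that projects to the measure $\mu_{\bar\Delta}$ of Section \ref{nue}, and again $\mu:=(\pi_\Delta)_*\mu_\Delta$. We say that $T$ has \emph{order $p$} if $R\in L^p(\bar Y)$. For $v\in C^\eta(M)$, with any $\eta\in(0,1]$, the process $W_n$ is defined by \eqref{Wn}.

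\begin{thm}\label{hyp}
Let $T$ be nonuniformly hyperbolic of order $p\ge4$, and let $v$ be H\"older with $\int_Mv\,\rmd\mu=0$. Then the conclusions of Theorem \ref{main} hold. In particular, so does \eqref{LWrate}.
\end{thm}

\section{Proof of Theorem \ref{main} and Theorem \ref{hyp}}

In Sections \ref{mart} and \ref{core}, $F$ is a map satisfying (1), (2) and (4), and $R\in L^p(Y)$ with $p\ge4$.

\subsection{Martingale approximation}\label{mart}

A \emph{backward chain} is a Markov chain $y_0,y_1,\dots$ on $Y$, with an arbitrary initial law, that moves from $y$ to $h_jy$ with probability $w_j(y)$. Its transition operator is $P$, and $Fy_k=y_{k-1}$. For $g:Y\to\R$ we write
\[
S_kg:=g(y_1)+\dots+g(y_k),\qquad S_0g:=0.
\]
Note that the initial state $y_0$ is left out of the sum.

For $a\ge1$, let $\cH_a$ be the vector space of functions $g:Y\to\R$ with
\[
\sum_j\mu_Y(Y_j)\,\|g\circ h_j\|_\eta^a<\infty.
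\]
These spaces decrease as $a$ grows, $R\in\cH_p$, and $g\in\cH_{2a}$ implies $g^2\in\cH_a$. If $g\in\cH_a$, then $P(|g|^a)$ is bounded because $w_j\le C\mu_Y(Y_j)$. Therefore
\begin{equation}\label{mom}
\sup_{k\ge1}\|g(y_k)\|_{L^a}<\infty .
\end{equation}

\begin{lem}\label{gordin}
Let $a\ge2$ and $g\in\cH_a$ with $\int_Yg\,\rmd\mu_Y=0$. There is $m\in\cH_a$ such that $(m(y_k))_{k\ge1}$ is a martingale difference sequence and $|S_kg-S_km|\le C$ for all $k$. Moreover,
$\big\|\max_{k\le n}|S_kg|\big\|_{L^a}\le Cn^{1/2}$ for all $n\ge1$.
\end{lem}

\begin{proof}
We have $\|Pg\|_\eta\le\sum_j\|w_j\|_\eta\|g\circ h_j\|_\eta<\infty$, and $Pg$ has mean zero. By Proposition \ref{gap}, $\chi:=\sum_{k\ge1}P^kg$ converges in $C^\eta(Y)$. Put $m:=g+\chi-\chi\circ F$. Then $\|m\circ h_j\|_\eta\le\|g\circ h_j\|_\eta+2\|\chi\|_\eta$, so $m\in\cH_a$. Also
\[
Pm=Pg+P\chi-\chi=0,\qquad S_kg-S_km=\chi(y_0)-\chi(y_k),
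\]
which proves the first assertion. The second follows from it by \eqref{mom} and Proposition \ref{burk}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{core}

We work with an observable on the tower, so that the result also serves for Theorem \ref{hyp}.

\begin{prop}\label{tower}
Let $\phi:\Delta\to\R$ be bounded and measurable with $\int_\Delta\phi\,\rmd\mu_\Delta=0$. Suppose that its column sum $V(y):=\sum_{l=0}^{R(y)-1}\phi(y,l)$ belongs to $\cH_p$. Then the conclusions of Theorem \ref{main} hold with $(f,\mu_\Delta,\phi)$ in place of $(T,\mu,v)$.
\end{prop}

\begin{proof}
The function $V$ has mean zero. Let $m\in\cH_p$ be given by Lemma \ref{gordin} for $g=V$, and define
\[
\sigma^2:=\bar R^{-1}\int_Ym^2\,\rmd\mu_Y .
\]
Fix $n\ge2$.

\medskip
{\bf Step 1. The backward orbit.}
Let $x_0=(y_0,l_0)$ have law $\mu_\Delta$, and let $x_0,x_1,\dots$ be the following Markov chain on $\Delta$. From $(y,l)$ with $l\ge1$ it moves to $(y,l-1)$. From $(y,0)$ it moves to the top of the column over $h_jy$ with probability $w_j(y)$. Thus $fx_i=x_{i-1}$, and the base points $y_0,y_1,\dots$ of the successive columns form a backward chain. For bounded measurable $u:\Delta\to\R$, with $u_{\rm top}(y):=u(y,R(y)-1)$, we have
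\[
\E u(x_1)=\bar R^{-1}\int_Y\Big(\sum_{l=0}^{R(y)-2}u(y,l)+Pu_{\rm top}(y)\Big)\rmd\mu_Y(y)=\int_\Delta u\,\rmd\mu_\Delta .
\]
So $\mu_\Delta$ is stationary, and we may realize $W_n$ by evaluating it at the point $x_n$.

Let $A(i):=\phi(x_1)+\dots+\phi(x_i)$, with $A(0)=0$ and linear interpolation between integers. Since $f^ix_n=x_{n-i}$,
\[
W_n(t)=n^{-1/2}\big(A(n)-A(n-nt)\big).
\]
If $B$ is any standard Brownian motion on the same probability space, then the same formula with $B(\sigma^2\,\cdot)$ in place of $A$ defines a Brownian motion on $[0,1]$ with variance $\sigma^2$. Hence
\begin{equation}\label{red}
\cW_q(W_n,W)\le2n^{-1/2}\Big\|\sup_{t\in[0,n]}|A(t)-B(\sigma^2t)|\Big\|_{L^q}.
\end{equation}

For $i\ge1$, the column over $y_i$ is traversed during the time interval $[l_0+S_{i-1}R,\,l_0+S_iR]$, and $A$ changes by $V(y_i)$ over this interval. Given $t\in[0,n]$, let $k=k(t)\le n$ be the number of these intervals contained in $[0,t]$. The rest of $[0,t]$ consists of an initial piece of length $\min\{l_0,t\}$ and possibly a part of the next interval. Therefore
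\begin{equation}\label{cols}
0\le t-S_kR\le K,\qquad |A(t)-S_kV|\le|\phi|_\infty K,
\end{equation}
where $K:=\min\{l_0,n\}+\max_{1\le i\le n+1}R(y_i)$. As $y_0$ has density $R/\bar R$ with respect to $\mu_Y$,
\[
\E\min\{l_0,n\}^p\le n\,\E R(y_0)^{p-1}=n\bar R^{-1}\int_YR^p\,\rmd\mu_Y .
\]
Also $\E\max_{1\le i\le n+1}R(y_i)^p\le\sum_{i=1}^{n+1}\E R(y_i)^p\le Cn$ by \eqref{mom}. So
\begin{equation}\label{K}
\|K\|_{L^p}\le Cn^{1/p}\le Cn^{1/4}.
\end{equation}

\medskip
{\bf Step 2. Comparison of the two clocks.}
Apply Theorem \ref{sko} to $m(y_1),\dots,m(y_n)$. It gives a standard Brownian motion $B$ and times $\Theta_k=\tau_1+\dots+\tau_k$ with $S_km=B(\Theta_k)$ for $0\le k\le n$. For $k=k(t)$, write
\[
\Theta_k-\sigma^2t=\sum_{i=1}^k\big(\tau_i-m(y_i)^2\big)+S_k(m^2-\sigma^2R)-\sigma^2(t-S_kR).
\]
The first sum is a martingale whose differences are bounded in $L^{p/2}$, by Theorem \ref{sko} and \eqref{mom}, so Proposition \ref{burk} applies to it. The function $m^2-\sigma^2R$ lies in $\cH_{p/2}$ and has mean zero by the choice of $\sigma$, so Lemma \ref{gordin} applies to the second term. The third is at most $\sigma^2K$ in absolute value. Consequently
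\begin{equation}\label{D}
D:=\sup_{t\in[0,n]}|\Theta_{k(t)}-\sigma^2t|\quad\text{satisfies}\quad\|D\|_{L^{p/2}}\le Cn^{1/2}.
\end{equation}

\medskip
{\bf Step 3. Estimate of the distance between the paths.}
By \eqref{cols} and Lemma \ref{gordin}, $|A(t)-B(\Theta_{k(t)})|\le CK$, since $K\ge1$. Lemma \ref{bm} then gives
\[
\sup_{t\in[0,n]}|A(t)-B(\sigma^2t)|\le CK+G\big[(D+2)\log(\sigma^2n+D+2)\big]^{1/2}.
\]
Choose $\eps>0$ with $q<p/(1+\eps)$ and put $U:=2+n^{-1/2}D$. Then $D+2\le n^{1/2}U$, and the logarithm is at most $\log((\sigma^2+1)nU)\le CU^\eps\log n$. Thus
\[
\sup_{t\in[0,n]}|A(t)-B(\sigma^2t)|\le CK+Cn^{1/4}(\log n)^{1/2}\,G\,U^{(1+\eps)/2}.
\]
By \eqref{D}, $U^{(1+\eps)/2}$ is bounded in $L^{p/(1+\eps)}$ uniformly in $n$. The law of $G$ does not depend on $n$ and has all moments, so $GU^{(1+\eps)/2}$ is bounded in $L^q$ by H\"older's inequality. Together with \eqref{K} and \eqref{red}, this proves \eqref{rate}.

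Finally, \eqref{rate} with $q=2$ gives $\E W_n(1)^2\to\sigma^2$, so $\sigma^2$ is the limit in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\phi=v\circ\pi_\Delta$, whose process $W_n$ has the same law as that of $v$. Then $V\circ h_j=\sum_{l<R_j}v\circ T^l\circ h_j$, and the maps $T^l\circ h_j$ are uniformly Lipschitz by (3). Hence $\|V\circ h_j\|_\eta\le CR_j$, so $V\in\cH_p$ and Proposition \ref{tower} applies.
\end{proof}

\subsection{Proof of Theorem \ref{hyp}}

We remove the stable direction by Sinai's classical argument \cite{Si}, as in \cite{MN,KKM}. The details are included for completeness.

\begin{proof}[Proof of Theorem \ref{hyp}]
Fix an unstable leaf, and let $\hat y$ be the point where it meets $W^s(y)$. On $\Delta$ define
\[
\psi(y,l):=\sum_{i\ge l}\big(v(T^iy)-v(T^i\hat y)\big),\qquad \phi:=v\circ\pi_\Delta-\psi+\psi\circ f .
\]
By (H2), $\psi$ is bounded. So $\phi$ is bounded and has mean zero, and the processes \eqref{Wn} built from $\phi$ and from $v\circ\pi_\Delta$ differ by at most $2|\psi|_\infty n^{-1/2}$. It therefore suffices to treat $\phi$.

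Cancelling terms, we find $\phi(y,l)=v(T^l\hat y)$ for $l<R(y)-1$. At the top level there is the additional summand
\[
b(y):=\sum_{i\ge0}\big(v(T^iF\hat y)-v(T^i\widehat{Fy})\big).
\]
By (H1), $F\hat y$ and $\widehat{Fy}$ lie on one stable leaf and depend only on $W^s(y)$. Thus $\phi$ is a function on $\bar\Delta$, with column sum $V(y)=\sum_{l<R(y)}v(T^l\hat y)+b(y)$.

Let $x,y\in Y_j$ and $s:=s(Fx,Fy)$. By (H3), the sums over $l$ in $V(x)$ and $V(y)$ differ by at most $CR_j\gamma^{\eta s}$. For $i\ge s/2$, the $i$-th term of $b(x)-b(y)$ is $O(\gamma^{\eta i})$ by (H2). For $i<s/2$, we group the four points into the pairs $(F\hat x,F\hat y)$ and $(\widehat{Fx},\widehat{Fy})$. Each pair lies on an unstable leaf and has separation time $s$. It makes at most $i$ returns by time $i$, so by (H1) and (H3) its images under $T^i$ are within $C\gamma^{s-i}$ of each other. The $i$-th term is then $O(\gamma^{\eta(s-i)})$. Summing over $i$, we get
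\[
|V(x)-V(y)|\le CR_j\gamma^{\eta s/2}.
\]
Since also $|V|\le|\phi|_\infty R$, we have $\|V\circ h_j\|_{\eta/2}\le CR_j$ for the inverse branches $h_j$ of $\bar F$ and the metric in (H4). Proposition \ref{tower}, applied to $\bar F$ with the exponent $\eta/2$, completes the proof.
\end{proof}

\appendix

\section{}

\begin{thm}[Skorokhod embedding {\cite[Theorem A.1]{HH}}]\label{sko}
Let $d_1,\dots,d_n$ be a martingale difference sequence in $L^p$, $p\ge2$. On an extension of the probability space there are a standard Brownian motion $B$ and random variables $\tau_1,\dots,\tau_n\ge0$ such that
\begin{enumerate}
\item[(a)] $d_1+\dots+d_k=B(\tau_1+\dots+\tau_k)$ almost surely, for $k\le n$;
\item[(b)] $(\tau_k-d_k^2)_{k\le n}$ is a martingale difference sequence in its own filtration;
\item[(c)] $\|\tau_k\|_{L^{p/2}}\le C_p\|d_k\|_{L^p}^2$, where $C_p$ depends only on $p$.
\end{enumerate}
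\end{thm}

In \cite{HH}, $B$ and the $\tau_k$ are constructed for a copy $d'$ of the vector $d=(d_1,\dots,d_n)$. To obtain the form above, sample $(B,\tau_1,\dots,\tau_n)$ from its conditional law given $d'$, evaluated at $d$. Properties (a)--(c) are preserved because they depend only on the joint law.

\begin{lem}\label{bm}
Let $B$ be a standard Brownian motion. There is a measurable function $G$ of the path of $B$, with finite moments of all orders, such that almost surely
\[
|B(t)-B(s)|\le G\big[(t-s+2)\log(t+2)\big]^{1/2}\quad\text{for all } 0\le s\le t.
\]
\end{lem}

\begin{proof}
For integers $0\le i<j$ let $\xi_{ij}:=(j-i)^{-1/2}\max_{t\in[i,j]}|B(t)-B(i)|$. Each $\xi_{ij}$ has the law of $\max_{[0,1]}|B|$, so $\E\exp(\xi_{ij}^2/4)$ is a finite constant by the reflection principle. Hence
\[
Z:=\sum_{0\le i<j}j^{-3}\exp(\xi_{ij}^2/4)
\]
is integrable, $Z\ge1$, and $\xi_{ij}^2\le4\log(j^3Z)$. With $i=[s]$ and $j=[t]+1$ this gives
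\[
|B(t)-B(s)|^2\le4(j-i)\xi_{ij}^2\le16(t-s+2)\big(3\log(t+2)+\log Z\big).
\]
Since $3\log(t+2)\ge1$, we can take $G^2=48(1+\log Z)$.
\end{proof}

\end{document}
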